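\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Thm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}

\begin{document}
\title{A geometric classification of the compressed shift operator on polynomial quotient modules over the bidisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the compressed shift $S_z$ on $H^2(\D^2)\ominus[p]$ up to quasi-similarity, for every polynomial $p$ that has no factor in $z$ alone. Singularities, repeated factors and zeros on the torus are all allowed, so the Beurling type quotient modules of rational inner functions without such factors are included. The complete invariant is a finite list of primitive Riemann domains over the disk, with integer labels, together with finitely many local lattices. For polynomials in general position the same invariant classifies $S_z$ up to similarity. The proof describes the restriction of $H^2(\D^2)$ to an algebraic curve and shows that every intertwining operator is carried by algebraic correspondences. Applications include a Jordan form for smooth curves and a weighted Bergman model for all distinguished varieties.
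\end{abstract}

\maketitle

\section{Introduction}

Write $\D$ for the unit disk, $\T$ for the unit circle and $H^2(\D^2)$ for the Hardy space of the bidisk, with coordinates $z,w$. A nonzero polynomial $p$ generates the submodule $[p]=\overline{pH^2(\D^2)}$. We identify the quotient module $\N_p=H^2(\D^2)\ominus[p]$ with $H^2(\D^2)/[p]$. Multiplication by $z$ on it is the compressed shift $S_z^p$. All our polynomials are assumed to have no factor depending only on $z$. If $p$ is the numerator of a rational inner function $\theta$, then $\N_p$ is the Beurling type quotient module $\mathcal K_\theta$.

These operators include the Hardy shift ($p=w$) and the Bergman shift ($p=z-w$). Determining which operators occur as $S_z$ on a quotient module is the first problem in Yang's survey \cite{Yan}. Graphs were studied by Izuchi and Yang \cite{IY}, and rational inner functions by Bickel, Gorkin and Liaw \cite{BG,BL}. Recently Lu, Yang and Zu \cite{LYZ} proved that $(S_z^p)^*$ is a generalized Cowen--Douglas operator. Its eigenvectors form a bundle over each component of the Fredholm domain, and they used these bundles to study reducing subspaces.

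Curvature and its covariant derivatives determine a Cowen--Douglas operator up to unitary equivalence. Cowen and Douglas \cite{CD} also asked for complete geometric invariants of similarity; see \cite{JJK} for the history and for partial answers. For compressed shifts their question reads as follows. Recall that two operators are \emph{quasi-similar} if they are intertwined in both directions by injective operators with dense range. This is the relation under which Jordan models are constructed in Sz.-Nagy--Foia\c s theory.

\begin{question}\label{q}
Which geometric data of the curves $p=0$ and $q=0$ decide whether $S_z^p$ and $S_z^q$ are quasi-similar, or similar?
\end{question}

The answer depends on the way the sheets of the curve continue, or end, across the essential spectrum.

\begin{definition}
Let $z,w$ be meromorphic functions on a compact Riemann surface $\widehat R$, with $z$ nonconstant. A connected component $R$ of $\{|z|<1,\ |w|<1\}$ is called a \emph{domain}. Apart from finitely many points, $\partial R$ consists of analytic arcs of three kinds:
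\[
\text{\emph{interior}: } |z|<1=|w|,\qquad \text{\emph{free}: } |w|<1=|z|,\qquad \text{\emph{toral}: } |z|=|w|=1 .
\]
A \emph{covering} of domains is a proper holomorphic map which preserves $z$ and the kinds of arcs. It need not preserve $w$. A covering of degree one is an \emph{isomorphism}, and $R$ is \emph{primitive} if every covering from $R$ is an isomorphism. A \emph{block} is a triple $(R,k,l)$ with integers $k\ge1$ and $l\ge0$.
\end{definition}

The normalization $V$ of $\{p=0\}\cap\D^2$ is a finite union of domains $V_c$. Each $V_c$ covers a unique primitive domain $R$ (Section 4). Let $m$ be the degree of this covering and $k$ the multiplicity of $V_c$ in the divisor of $p$. Then $V_c$ contributes the following \emph{primitive blocks} of $p$:
\begin{itemize}
\item $m$ copies of $(R,k,0)$, if $R$ has an interior arc;
\item $m$ copies of each of $(R,1,0),\dots,(R,1,k-1)$, if $R$ has a toral arc but no interior arc;
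\item $mk$ copies of $(R,1,0)$, if all arcs are free.
\end{itemize}
The blocks are glued together over finitely many points $\lambda\in\D$. The gluing is recorded by the local rings of the curve over $\lambda$, regarded as a lattice $L_\lambda$ over the convergent power series in $z-\lambda$. Equivalence of lattices is defined in Section 2. It is automatic for all but finitely many $\lambda$, and it involves only finitely many Laurent coefficients.

For similarity we need a transversality condition. Let $p_0$ be the product of the distinct irreducible factors of $p$. We call $p$ \emph{regular} if
\begin{enumerate}
\item[(R1)] no zero of $\partial_zp_0\cdot\partial_wp_0$ in $\overline V$ lies over $z(\partial V)$;
\item[(R2)] at each point of $\partial V$ over $\T^2$, either the curves $|z|=1$ and $|w|=1$ coincide locally, or they cross transversally and the multiplicity $k$ is one.
\end{enumerate}
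If $p$ is square-free and has no univariate factor, then $p(rz,sw)$ is regular for almost all $r,s>0$, by Sard's theorem.

\begin{Thm}
Let $p$ and $q$ be polynomials with no factor depending only on $z$. The following are equivalent.
\begin{enumerate}
\item $S_z^p$ and $S_z^q$ are quasi-similar.
\item They are intertwined in both directions by operators with dense range.
\item $p$ and $q$ have the same primitive blocks, up to isomorphism and with multiplicity, and their lattices are equivalent at every $\lambda\in\D$.
\end{enumerate}
If $p$ and $q$ are regular, these conditions hold if and only if $S_z^p$ and $S_z^q$ are similar.
\end{Thm}

This answers the quasi-similarity part of Question \ref{q} completely. Non-regular polynomials can have further similarity invariants (Example \ref{notsim}), which we do not classify.

Three cases are especially simple. For rational inner functions $\theta,\phi$ with square-free numerators, quasi-similarity holds exactly when $\OO(\D^2)/(\theta)$ and $\OO(\D^2)/(\phi)$ are isomorphic as topological $\C[z]$-modules. For smooth curves the lattices disappear, and $S_z$ has a Jordan form. For distinguished varieties, with arbitrary singularities and multiplicities, $S_z$ is quasi-similar to an explicit direct sum of weighted Bergman shifts.

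Several ideas in the proof have precedents. Primitive domains adapt the work of Thomson and Cowen on commutants of analytic Toeplitz operators \cite{Tho,Cow}; see also \cite{DSZ} and the Riemann surface models in \cite{Yak}. Jets were used for quotient modules in \cite{DMV}, and along the diagonal they are known to give weighted Bergman spaces \cite{FR}. Our extension operator is a weighted formula of Berndtsson's type \cite{Ber}. The passage from local to global equivalence imitates strong approximation for lattices in number theory.

Section 2 introduces function spaces on blocks and the kernels that act between them. Section 3 realizes $\N_p$ in these spaces, and Section 4 determines the form of all intertwining operators. The Main Theorem is proved in Section 5. Section 6 contains the applications and examples.

\section{Hardy--Bergman spaces and admissible kernels}

On a domain put $\alpha=1-|z|^2$, $\beta=1-|w|^2$, $\tau=\alpha+\beta$ and $\partial=d/dz$. Let $dA$ be the pull-back of area measure by $z$.

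Throughout, $\Sigma\subset\C$ is a finite set, which will be enlarged finitely many times, and $\Delta=\prod_{\lambda\in\Sigma}(z-\lambda)$. A point is \emph{generic} if it does not lie over $\Sigma$. We require that at generic points of $\overline R$ the function $z$ is a local coordinate, and that $\partial w\ne0$ there unless $w$ is constant. We also require that generic boundary points lie on arcs of the three kinds. If $\varrho$ is the distance to the boundary, then near such a point
\[
(\alpha,\beta)\asymp(1,\varrho),\quad(\varrho,1),\quad(\varrho,\varrho)
\]
on interior, free and toral arcs, respectively.

We use two standard facts. The first is the polynomial growth of semialgebraic functions \cite[\S2.6]{BCR}. The second follows from the theorems of Weierstrass, Mittag-Leffler and Runge \cite{For}.
\begin{itemize}
\item[(L)] A semialgebraic function on the generic part of a domain, which is bounded near each generic point of the closure, is $O(|\Delta|^{-M})$ for some $M$.
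\item[(I)] Finitely many meromorphic germs at points of $\{|z|\le1\}\subset\widehat R$ can be matched, to any given order, by a meromorphic function on $\widehat R$ with no other poles in this set. If the germs are nonzero, it can be chosen with no other zeros there.
\end{itemize}

A \emph{section} of $b=(R,k,l)$ is an element $F=\sum_{j<k}F_j\nu^j$ of $\MM(R)[\nu]/(\nu^k)$, where $\MM(R)$ is the field of meromorphic functions. We also regard $F$ as a column and $\nu$ as a nilpotent matrix. Define $\widetilde F=e^{-\nu\partial}F$ and
\begin{gather*}
[F]^2=\sum_{j<k}\tau^{2(j+l)}\big(|F_j|^2+\alpha\beta|\partial F_j|^2\big),\qquad
|F|_b^2=1_{\{\beta>\alpha^2\}}[F]^2+1_{\{\beta<2\alpha^2\}}[\widetilde F]^2,\\
\|F\|_N^2=\int_R|\Delta|^{2N}|F|_b^2\,dA\qquad(N\in\mathbb Z).
\end{gather*}
Thus $\widetilde F$ is of Hardy class along interior arcs, $F$ is of Hardy class along free arcs, and $F_j$ is of weighted Bergman class along toral arcs. Accordingly, let $s_j=j+l+\frac12$ on toral arcs and $s_j=0$ on the others.

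Each generic point is the center of a disk of radius $c(\alpha\beta|\Delta|)^M$ that lies in one of the two overlapping regions above, and on which $\alpha,\beta,|\Delta|$ vary by bounded factors. Cauchy's estimates on that disk give
\begin{equation}\label{cauchy}
|\partial^iF|\le C(\alpha\beta|\Delta|)^{-M_n}|\Delta|^{-N}\|F\|_N\qquad(i\le n),
\end{equation}
with $M_n$ independent of $N$. Near a generic boundary point we have the usual sharp estimate
\begin{equation}\label{growth}
|F_j|\le C\varrho^{-1/2-s_j}\|F\|_N ,
\end{equation}
with $\widetilde F_j$ in place of $F_j$ on an interior arc.

Sections and norms for a finite list of blocks are defined by direct sums. For $\lambda\in\D$, the germs of sections at all points over $\lambda$ form a finite-dimensional vector space over the meromorphic germs at $\lambda$. A \emph{lattice} $L_\lambda$ is a finitely generated $\OO_\lambda$-submodule spanning this space. The \emph{standard} lattice consists of the holomorphic germs. For a family $L=(L_\lambda)$ that is standard outside $\Sigma$, let
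\[
\HH_L^N=\Big\{F:\ \text{the germ of $F$ over each $\lambda$ is in $L_\lambda$, and }|\Delta|^{N}|F|_b\in L^2\text{ near the boundary}\Big\}.
\]

Let $b=(R,k,l)$ and $b'=(R',k',l')$ be blocks. The curve
\[
\{(a',a)\in R'\times\widehat R:\ z(a')=z(a)\}
\]
has finitely many irreducible components, each a finite branched cover of $R'$. A component $Y$ contained in $R'\times R$ is called a \emph{correspondence}. We enlarge $\Sigma$ so that at a generic boundary point $(a',a)$ of $Y$, either $a\in R$, or $a$ and $a'$ lie on boundary arcs having the same $z$-projection.

\begin{definition}
A \emph{kernel} $A$ from $b$ to $b'$ consists of a meromorphic $k'\times k$ matrix function on the normalization of each correspondence. It acts on sections, and on their germs over any $\lambda$, by
\[
(AF)(a')=\sum_{z(a)=z(a')}A(a',a)F(a).
\]
It is \emph{admissible} if the following hold for every correspondence $Y$.
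\begin{enumerate}
\item[(A1)] If $Y$ has a generic boundary point with both coordinates on interior arcs, then $A\nu=\nu A$ on $Y$.
\item[(A2)] If $Y$ has a generic boundary point $(a',a)$ over $\T$ with $s_j(a)>s_i(a')$, then $A_{ij}=0$ on $Y$.
\end{enumerate}
Kernels between lists of blocks are matrices of such kernels. Two lattices over $\lambda$ are \emph{equivalent} if one is mapped onto the other by an admissible kernel that has an admissible inverse.
\end{definition}

On each $Y$, the conditions say that $A$ takes values in a fixed linear space of matrices. Admissible kernels are closed under composition. Indeed, (A2) says that a filtration is preserved. For (A1), if the first and last points of a composite lie on the boundary, then so does the intermediate point.

With $\operatorname{ad}B=B\nu-\nu B$ and $\widetilde A=e^{-\nu\partial}A$, Leibniz's rule gives on each sheet
\begin{equation}\label{ad}
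\widetilde{AF}=\sum_{n\ge0}\frac1{n!}(\operatorname{ad}^n\widetilde A)\,\partial^n\widetilde F .
\end{equation}

\begin{lemma}\label{cont}
Let $A$ be an admissible kernel.
\begin{enumerate}
\item Suppose its entries are algebraic over $\C(z)$. After enlarging $\Sigma$, there is $M$ such that $\|AF\|_{N+M}\le C_N\|F\|_N$ for all $N$. If the correspondences carrying $A$ are also proper over $R$, the same loss $M$ applies to convergence near the boundary.
\item Fix $N$. Suppose the entries are holomorphic near the boundaries of the correspondences, and vanish to sufficiently high order at the non-generic boundary points. If $\|F\|_N<\infty$, then $|\Delta|^{-N}|AF|_{b'}\in L^2$ near the boundary.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $n=k+k'$ and $|F|^+=|F|_b+(\alpha\beta)^{M_n}\sum_{i\le n}|\partial^iF|$. We claim that the contribution of one sheet satisfies
\begin{equation}\label{point}
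|AF|_{b'}(a')\le C|\Delta|^{-M}\Big(\sum_{i\le n}|\partial^iA(a',a)|\Big)\,|F|^+(a),
\end{equation}
where $M$ depends only on the blocks and on $\Sigma$. The best factor in front, taken over all jets of $F$ and all admissible jets of $A$, is a semialgebraic function on $Y$. By (L), it suffices to bound it near each generic point of $\overline Y$.

This is clear if $a\in R$. If both points lie on interior arcs, then $\widetilde{AF}=\widetilde A\widetilde F$ by (A1) and \eqref{ad}, and the weights are comparable. Over $\T$, the density of a component $G$ is comparable to $|G|^2+\varrho|\partial G|^2$ if $s=0$, and to $\varrho^{2s-1}(|G|^2+\varrho^2|\partial G|^2)$ if $s\ge\frac12$. It decreases with $s$, so (A2) gives the bound.

Both assertions follow by integrating \eqref{point} and using \eqref{cauchy}. The latter involves only the integral over a small disk, so it also applies near the boundary.
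\end{proof}

\section{The quotient module as a space of sections}

Let $X$ be the union of the compact normalizations of the irreducible components of $\{p=0\}$. Then $V=\{|z|<1,|w|<1\}\subset X$. In this section we use the blocks $(V_c,k_c,0)$, where $k_c$ is the multiplicity of the component $V_c$. We add to $\Sigma$ the $z$-values of the zeros of $\partial_wp_0$ in $\overline V$.

For a holomorphic function $f$, define a section on a local branch $w=w(z)$ by
\[
Jf=f\big(z,w(z+\nu)\big)\bmod\nu^{k_c},\qquad\text{so that}\qquad \widetilde{Jf}=f\big(z-\nu,w(z)\big).
\]
If $w$ is constant on $V_c$, we put $Jf=f(z,w+\nu)$ instead. In both cases $J(zf)=zJf$, and $Jf=0$ exactly when $f/p$ is holomorphic. We use the known equality
\[
[p]=\{f\in H^2(\D^2):\ f/p\text{ is holomorphic in }\D^2\};
\]
see \cite[Theorem 2.1]{DGN}, as quoted in \cite[Section 5]{LYZ}. It shows that $J$ identifies $\N_p$ with a space of sections, on which $S_z^p$ is multiplication by $z$.

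Let $L_\lambda$ be the image under $J$ of $\bigoplus_\mu\OO_{(\lambda,\mu)}/(p)$, where $\mu$ runs over the zeros of $p(\lambda,\cdot)$ in $\D$. By Weierstrass division, $L_\lambda$ is a lattice generated by $J1,Jw,Jw^2,\dots$, and it is standard outside $\Sigma$. Beurling's theorem gives
\begin{equation}\label{fibre}
\N_p\big/\overline{(z-\lambda)\N_p}=H^2(\D)\big/\overline{p(\lambda,\cdot)H^2(\D)}=L_\lambda/(z-\lambda)L_\lambda\qquad(\lambda\in\D).
\end{equation}

\begin{theorem}\label{trace}
For all large $N$,
\[
\HH_L^{-N}\subset\N_p\subset\HH_L^N,\qquad C^{-1}\|F\|_N\le\|F\|_{\N_p}\le C\|F\|_{-N}.
\]
Every section with $\|F\|_{-N}<\infty$ belongs to $\N_p$. Moreover, there is an invertible admissible kernel $D$ such that $D\HH_L^N\subset\HH_L^{-N}$ and $D\N_p$ is dense in $\N_p$.
\end{theorem}

The proof needs a restriction estimate and an extension formula.

\begin{lemma}\label{restr}
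For large $N$ we have $\|Jf\|_N\le C\|f\|$ for all $f\in H^2(\D^2)$.
\end{lemma}

\begin{proof}
In one variable, $(1-|w|^2)^{2n+1}|g^{(n)}(w)|^2\le C\|g\|^2$. Apply this to $\partial_z^mf(z,\cdot)$, sum over the boundedly many sheets, and use the Littlewood--Paley inequality in $z$. Together with the symmetric argument, this gives for $m,n\ge0$
\begin{equation}\label{LP}
\int_V\Big(\alpha^{(2m-1)_+}\beta^{2n+1}+\alpha^{2m+1}\beta^{(2n-1)_+}|\partial w|^2\Big)|\partial_z^m\partial_w^nf|^2\,dA\le C\|f\|^2 .
\end{equation}
We also have
\begin{equation}\label{berg}
\int_V|f|^2|\partial w|\,dA\le C\|f\|^2 .
\end{equation}
To see this, let $Uf=|\partial w|^{1/2}f|_V$. The integral kernel of $UU^*$ on $L^2(V,dA)$ has modulus at most
\[
\frac1{|1-z(a)\overline{z(a')}|^2}+\frac{|\partial w(a)|\,|\partial w(a')|}{|1-w(a)\overline{w(a')}|^2}.
\]
Both terms define bounded operators, because the modulus of the Bergman kernel does so on $L^2(\D)$.

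Near a generic point of $\overline V$, the density $|Jf|_b^2$ is bounded by a constant times a finite sum of the integrands in \eqref{LP} and \eqref{berg}. This is clear at points of $V$. On a free arc, $Jf$ involves only $w$-derivatives of $f$, and $\partial Jf$ involves at most one $z$-derivative. On an interior arc the same holds for $\widetilde{Jf}$ with the variables exchanged. On a toral arc, a derivative of total order $i$ occurs with weight $O(\varrho^{2i})$. Now apply (L).
\end{proof}

\begin{lemma}\label{ext}
Let $h$ be an irreducible factor of $p$, let $V_h$ be the corresponding part of $V$, and let $j\ge0$. There is $M$ with the following property. If $\|G\|_{-M}<\infty$ for the blocks $(V_c,1,j)$ with $V_c\subset V_h$, then $G$ has a holomorphic extension $EG$ to $\D^2$ such that $h^jEG\in H^2(\D^2)$.
\end{lemma}

\begin{proof}
Write $(\zeta,\eta)$ for the coordinates of the integration variable in $V_h$; the symbols $\alpha,\beta,\partial$ refer to it. Choose polynomials $P,Q$ with
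\[
h(z,w)-h(\zeta,\eta)=(z-\zeta)P+(w-\eta)Q .
\]
For a large integer $n$ define
\[
EG=\frac n\pi\int_{V_h}\frac{G}{h_w(\zeta,\eta)}
\left[\frac{Q\,\alpha^{n-1}\beta^n}{(1-z\bar\zeta)^{n+1}(1-w\bar\eta)^n}
-\frac{P\,\overline{\partial\eta}\,\alpha^n\beta^{n-1}}{(1-z\bar\zeta)^n(1-w\bar\eta)^{n+1}}\right]dA .
\]
By \eqref{cauchy}, for large $M$ and $n$ this integral converges, and the integrations by parts below produce no terms on $\partial V_h$ or over $\Sigma$.

Let $(z,w)$ be a generic point of $V_h$, and put
\[
g=\Big(\frac{\alpha}{1-z\bar\zeta}\Big)^n\Big(\frac{\beta}{1-w\bar\eta}\Big)^n,\qquad
K=\frac{Q}{(z-\zeta)h_w(\zeta,\eta)} .
\]
On the curve, $(z-\zeta)P+(w-\eta)Q=0$. So the only generic pole of $K$ is at $(z,w)$, where $K\sim1/(z-\zeta)$ and $g=1$. The Cauchy--Pompeiu formula gives $G(z,w)=\pi^{-1}\int GK\,\bar\partial g\,dA$. Since
\[
\bar\partial\frac{\alpha}{1-z\bar\zeta}=\frac{z-\zeta}{(1-z\bar\zeta)^2},
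\]
and similarly for the second factor, this integral is $EG(z,w)$. Hence $EG$ extends $G$.

To estimate $h^jEG$, substitute $h(z,w)=(z-\zeta)P+(w-\eta)Q$ under the integral, and use
\[
z-\zeta=z\alpha-\zeta(1-z\bar\zeta),\qquad w-\eta=w\beta-\eta(1-w\bar\eta).
\]
The first term of $h^jEG$ becomes a finite sum of monomials in $z,w$ times integrals
\begin{equation}\label{piece}
\int_{V_h}\frac{\Phi\,dA}{(1-z\bar\zeta)^{m_1+1}(1-w\bar\eta)^{m_2+1}},\qquad \Phi=G_1\alpha^{m_1+j_1-1}\beta^{m_2+j_2+1}.
\end{equation}
Here $m_1,m_2\ge1$, $j_1+j_2=j$, and $G_1$ is $G/h_w$ times a polynomial in $\zeta,\eta$.

With $e=m_1+j_1$ we have $\alpha^{e-1}=\alpha^e-e^{-1}\zeta\,\partial(\alpha^e)$. The denominator in \eqref{piece} is antiholomorphic on $V_h$. So one integration by parts replaces $\Phi$ by a function $\Psi$ with
\[
|\Psi|\le C\alpha^{m_1}\beta^{m_2}\tau^j\big(\beta|\partial G_1|+(1+|\partial\eta|)|G_1|\big).
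\]
Pairing $f\in H^2(\D^2)$ with the kernel in \eqref{piece} gives a constant multiple of $\partial_z^{m_1}\partial_w^{m_2}(z^{m_1}w^{m_2}f)$ at $(\zeta,\eta)$. By \eqref{LP} and duality, the squared $H^2$ norm of \eqref{piece} is at most
\[
C\int_{V_h}\frac{|\Psi|^2}{\alpha^{2m_1}\beta^{2m_2}\,\Omega}\,dA,\qquad \Omega=\frac\beta\alpha+|\partial\eta|^2\frac\alpha\beta .
\]
Now $\Omega\ge\beta/\alpha$ and $\Omega\ge2|\partial\eta|$, and $\Omega$ is bounded below if $\eta$ is constant. Hence, for some $M'$, the last integral is at most
\[
C\int_{V_h}|\Delta|^{-M'}\tau^{2j}\big(|G_1|^2+\alpha\beta|\partial G_1|^2\big)\,dA,
\]
which is finite for large $M$. The second term of $EG$ vanishes if $\eta$ is constant. Otherwise it is treated in the same way, with $\eta$ as the coordinate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
Lemma \ref{restr} gives $\N_p\subset\HH_L^N$ and the first inequality.

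Next we show that for each $N$ there is $m$ such that $\|F\|_N<\infty$ implies $\Delta^mF\in\N_p$. Suppose $F_0=\dots=F_{j-1}=0$ on $V_h$, where $h$ has multiplicity $k>j$. Then $\widetilde F_j=F_j$ there. Let $u=h^jp/h^k$. The section $Ju$ vanishes off $V_h$. On $V_h$ it has the form $c\nu^j+\cdots$, where $c$ is rational and has no generic zeros or poles in $\overline{V_h}$. For large $m$, Lemma \ref{ext} applies to $G=\Delta^mF_j/c$. The section
\[
\Delta^mF-J(u\,EG)
\]
vanishes to one higher order on $V_h$ and equals $\Delta^mF$ elsewhere. By Lemma \ref{restr} it has finite norm, for an index depending only on $N$. Finitely many such steps prove the assertion.

Dividing by $\Delta^m$, we conclude that $\|F\|_{-N}<\infty$ implies $F\in\N_p$ when $N$ is large. The second inequality follows from the closed graph theorem.

Let $\delta$ be a product of factors $z-\xi$ and $w-\xi$, with $\xi\in\T$, which vanishes at every non-generic point of $\partial V$. Fix a large $m$. Since $\delta$ has no zeros in $\D^2$, for $F\in\HH_L^{-N}$ there is a polynomial $f$ such that $F-J(\delta^mf)$ vanishes to high order at the non-generic points of $V$. Then $\|F-J(\delta^mf)\|_{-N}<\infty$, so $F\in\N_p$.

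Finally, let $D$ be multiplication by $J(\delta^m)$. It preserves the lattices, so it maps $\HH_L^N$ into $\HH_L^{-N}$ by Lemma \ref{cont}(2). It has dense range in $\N_p$ because $\delta$ is a product of one-variable outer polynomials.
\end{proof}

\section{Primitive blocks and intertwining operators}

Let $a'\in R'$ and $a\in R$ be generic points with $z(a')=z(a)$. Write $a'\preceq a$ if $(a',a)$ lies on a correspondence with the following property: whenever the second coordinate of a generic boundary point is on a toral arc, so is the first. Lifting paths through $z$ shows that $\preceq$ is transitive. By (A2), admissible kernels are supported on the pairs $a'\preceq a$.

\begin{lemma}\label{prim}
On a domain $W$, the relation $\preceq$ is an equivalence relation. Its classes are the generic fibers of a covering $\pi:W\to R$, and $\preceq$ is trivial on $R$.
\end{lemma}

\begin{proof}
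The number $m$ of points $a\succeq a'$ is a sum of degrees of correspondences, so it is independent of $a'$. If $a'\preceq a$, the set of points above $a$ is contained in the set of points above $a'$. The two sets therefore coincide, and $a\preceq a'$. In particular, the correspondences involved are proper over both factors.

Let $v$ be a rational function that is bounded on $W$ and separates the generic fibers of $z$. The elementary symmetric functions of $v$ and of $w$ over a class are bounded, holomorphic and algebraic on $W$. Let $\widehat R$ be the compact Riemann surface of the field which they generate over $\C(z)$, and let $\pi:W\to\widehat R$ be the induced map. Its generic fibers are the classes.

Let $w_R$ be the product of the values of $w$ over a class. If one point of a class tends to $\partial W$, then all of them do. Hence $\pi$ maps $W$ properly onto a component $R$ of $\{|z|<1,|w_R|<1\}$, and it preserves the kinds of arcs. Finally, $\pi(a')\preceq\pi(a)$ implies $a'\preceq a$ by transitivity. So the relation is trivial on $R$.
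\end{proof}

Points in one fiber of a covering are equivalent, so a domain is primitive exactly when $\preceq$ is trivial on it. Suppose $a'\preceq a\preceq a'$ for points of two primitive domains. By transitivity, the correspondence through $(a',a)$ has degree one over both, so it is the graph of an isomorphism. This proves that each domain covers a unique primitive domain.

Apply Lemma \ref{prim} to $V_c$. Every section of $(V_c,k,0)$ can be written uniquely as $\sum_{i<m}w^i\,(G_i\circ\pi)$, with sections $G_i$ of $(R,k,0)$. If $R$ has no interior arc, we split each $G_i$ further into its $k$ components. These identifications and their inverses are admissible algebraic kernels, carried by correspondences that are proper over both factors. They lead to the primitive blocks listed in the introduction. \emph{From now on $\N_p$ and $L$ are transported to these blocks.} Theorem \ref{trace} remains valid, by Lemma \ref{cont}(1).

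\begin{lemma}\label{local}
Let $b=(R,k,l)$ be a primitive block. Its admissible endomorphisms form the local ring $\MM(R)[\nu]/(\nu^k)$. An endomorphism that factors through a non-isomorphic primitive block is divisible by $\nu$.
\end{lemma}

\begin{proof}
An endomorphism is supported on the diagonal. If $R$ has an interior arc, it commutes with $\nu$; otherwise $k=1$. This proves the first statement.

Suppose a composite $b\to b'\to b$ is a unit. Then there are points with $a\preceq a'\preceq a$. So $R\cong R'$, and both maps are supported on the graph of this isomorphism. If there is an interior arc, (A1) makes $\C[\nu]/(\nu^k)$ a direct summand of $\C[\nu]/(\nu^{k'})$, so $k=k'$. If there is none, then $k=k'=1$. In that case (A2) forces $l=l'$ when there is a toral arc, and $l=l'=0$ otherwise.
\end{proof}

Let $A$ be an admissible kernel between lists of primitive blocks. Denote by $A_b$ the matrix of its entries between copies of $b$, reduced modulo $\nu$. Lemma \ref{local} shows that
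\begin{equation}\label{mult}
(BA)_b=B_bA_b .
\end{equation}

\begin{theorem}\label{inter}
Every bounded operator $T:\N_p\to\N_q$ with $TS_z^p=S_z^qT$ is given by an admissible kernel.
\end{theorem}

\begin{proof}
\emph{Step 1: the kernel.} By \eqref{fibre}, for generic $\lambda$ the values of $TF$ over $\lambda$ depend only on the values of $F$ over $\lambda$. Thus
\[
(TF)(a')=\sum_aA(a',a)F(a)
\]
for certain matrices $A(a',a)$. For each source block put $A(a',a)=0$ when $a\in\widehat R\setminus R$.

Choose a basis over $\C(z)$ of the rational sections of the source blocks. After multiplication by a polynomial in $z$, its members lie in $\N_p$, by Theorem \ref{trace}. Insert them in the formula above and solve for $A$. This shows that $A$ is meromorphic on the whole fiber product of $R'$ and $\widehat R$, with poles over a finite set.

Every point of $\partial R$ is a limit of points outside $\overline R$. So on a component that is not contained in $R'\times R$, the function $A$ vanishes on an open set, and hence identically. Thus $A$ is a kernel.

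\emph{Step 2: test sections.} Let $(a_0',a_0)$ be a generic boundary point of a correspondence $Y$, with $a_0\in\partial R$. Moving it along its arc, we may assume that $A$ has no poles over a neighborhood of $z(a_0)$. Let $(a',a)\in Y$ be close to it, let $\lambda=z(a)$, and let $\varrho$ be the distance from $a$ to $\partial R$.

Fix $j<k$, $n\in\{0,1\}$ and a large $M$. We construct a rational function $u$ with the following properties:
\begin{itemize}
\item its $M$-jet at $a$ is that of $\varrho^{-1/2-s_j-n}(z-\lambda)^n$;
\item its $M$-jets vanish at the other points of $R$ over $\lambda$;
\item the section $F=u\nu^j$, or $F=e^{\nu\partial}(u\nu^j)$ on an interior arc, satisfies $\|F\|_{-N}\le C$ uniformly in $a$.
\end{itemize}
By (I), choose a rational $\varphi$, holomorphic near $\overline R$, whose only zero in $\overline R$ is a simple zero at $a_0$. Let $a^*$ be the reflection of $a$ in the arc, and put
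\[
G=\Delta^{m}\Big(\frac{z-\lambda}{\varphi-\varphi(a)}\Big)^{M+1},\qquad t=\frac{\varphi-\varphi(a)}{\varphi(a)-\varphi(a^*)},
\]
with $m$ large. The function $G$ is uniformly bounded near $\overline R$ and bounded below near $a_0$. It vanishes to order greater than $M$ at the other points over $\lambda$. The $M$-jets at $t=0$ of $(1+t)^{-m-i}$, $0\le i\le M$, form a basis. So there are uniformly bounded numbers $c_i$ for which
\[
u=\varrho^{-1/2-s_j}\,G\sum_{i=0}^Mc_i(1+t)^{-m-i}
\]
has the required jets. Rescaling by $\varrho$ shows that the contribution of a neighborhood of $a_0$ to $\|F\|_{-N}$ is bounded. The remaining contribution is $O(\varrho^{m-1/2-s_j})$.

Extend $F$ by zero to the other blocks. By Theorem \ref{trace}, $F\in\N_p$ and $\|TF\|_N\le C$.

\emph{Step 3: admissibility.} Over $\T$, take $n=0$. Estimate \eqref{growth} for $(TF)_i(a')$ gives
\[
A_{ij}(a',a)=O\big(\varrho^{\,s_j(a_0)-s_i(a_0')}\big).
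\]
If the exponent is positive, then $A_{ij}$ tends to zero along an arc, so it vanishes on $Y$. This is (A2).

On an interior arc, take $n=1$. By \eqref{ad}, $\widetilde{TF}(a')$ is $\varrho^{-3/2}$ times the $j$th column of $\operatorname{ad}\widetilde A(a',a)$. By \eqref{growth}, $\operatorname{ad}\widetilde A=O(\varrho)$, so it vanishes on $Y$. Since $\operatorname{ad}\widetilde A=e^{-\nu\partial}\operatorname{ad}A$, this is (A1).
\end{proof}

\section{The classification}

The remaining ingredient turns equivalences at single points into one global operator.

\begin{lemma}\label{glue}
Let $L,L'$ be families of lattices for the same list of primitive blocks, standard outside $\Sigma$ and equivalent at every point. For each $N$ there is an invertible admissible kernel $g$ such that $gL_\lambda=L'_\lambda$ for all $\lambda$, and $g\HH_L^n=\HH_{L'}^n$ for $|n|\le N$.
\end{lemma}

\begin{proof}
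Call a kernel \emph{elementary} in either of two cases: it is $1+x$, with $x$ an admissible kernel from one member of the list to another; or it multiplies a single member by a unit.

Every admissible $A$ for which all $A_b$ are invertible is a product of elementary kernels. This is Gaussian elimination. The first column contains a unit, in a row belonging to a copy of the first block. A row addition makes the corner entry a unit, and we then clear the first row and column. By \eqref{mult}, the remaining kernel again has invertible reductions.

We can change the lattices one point at a time and one factor at a time. So we may assume that $L'_\lambda=eL_\lambda$ at a single $\lambda\in\Sigma$, with $e$ elementary, and that $L'=L$ elsewhere.

By (I), there is an elementary kernel $g$ of the same type, with rational entries, such that
\begin{itemize}
\item $g$ agrees with $e$ to high order at the points of the correspondences over $\lambda$;
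\item $g$ agrees with the identity to high order at all other non-generic points of their closures;
\item $g$ and $g^{-1}$ have no other poles on these closures.
\end{itemize}
Here we interpolate the coefficients with respect to a basis of the fixed space of admissible matrices. For a unit, we apply the second part of (I) to its constant term.

A kernel which agrees with the identity to sufficiently high order preserves a given lattice. Hence $gL_\mu=L'_\mu$ for $\mu\in\Sigma$. At the other points, $g$ and $g^{-1}$ preserve holomorphic germs.

The sections in $\HH_L^N$ and $\HH_{L'}^N$ have poles of bounded order, so they have finite norm $\|\cdot\|_{N'}$ for some $N'\ge N$. Lemma \ref{cont}(2), applied to $g-1$ and $g^{-1}-1$ with this $N'$, gives $g\HH_L^n=\HH_{L'}^n$ for $|n|\le N$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Clearly (1) implies (2).

\emph{(2) implies (3).} By Theorem \ref{inter}, the two intertwiners are admissible kernels $A$ and $B$. Let $L$ and $L'$ be the lattices of $p$ and $q$. Since $L_\lambda$ is generated by germs of elements of $\N_p$, we have $AL_\lambda\subset L'_\lambda$. By \eqref{fibre} and the density of the range, this map is onto modulo $z-\lambda$. It is therefore onto, by Nakayama's lemma. The same holds for $B$. So the ranks agree, and both maps are bijective.

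Fix a primitive block $b=(R,k,l)$ of $p$ and a generic $\lambda\in z(R)$. On the finite-dimensional fiber over $\lambda$, the map $BA$ is invertible, and its inverse is a polynomial in it. By \eqref{mult}, $B_bA_b$ is invertible at the points of $R$ over $\lambda$. So $b$ occurs at least as often for $q$ as for $p$. By symmetry the lists agree, and every $A_b$ is invertible. The elimination in Lemma \ref{glue} shows that $A$ has an admissible inverse. This proves (3).

\emph{(3) implies (1).} Identify the two lists of blocks. Choose $\Sigma$ and $N$ so that Theorem \ref{trace} holds for both polynomials, and let $D$ be the kernel which it provides for $q$. Take $g$ from Lemma \ref{glue}. Then
\[
Dg\N_p\subset D\HH_{L'}^N\subset\N_q,\qquad Dg\N_p\supset D\HH_{L'}^{-N}\supset D^2\N_q .
\]
Evaluations at generic points are continuous, so $Dg:\N_p\to\N_q$ is bounded by the closed graph theorem. It is injective, has dense range, and commutes with $z$. Exchanging $p$ and $q$ gives (1).

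\emph{The regular case.} It remains to show that (3) implies similarity when $p$ and $q$ are regular.

First repeat the proof of Theorem \ref{trace}, taking for $\Sigma$ only the $z$-values of the zeros in (R1). The transversal crossings in (R2) then count as generic points. At such a corner $k=1$ and $|\partial w|\asymp1$. So the density is comparable to $|F|^2+\alpha\beta|\partial F|^2$, and for $F=Jf$ it is dominated by the integrands of \eqref{LP} and \eqref{berg}. Thus Lemma \ref{restr} still holds. The proofs of \eqref{cauchy} and Lemma \ref{ext} do not use the shape of the boundary, and we may take $\delta=1$. Since $\Delta$ does not vanish on $\partial V$, we obtain $\N_p=\HH_L^0$ for the blocks $(V_c,k_c,0)$. This space does not depend on $\Sigma$.

Next we check that the passage to a common list of primitive blocks preserves $\HH^0$. Consider a correspondence between two regular curves on which $a'\preceq a\preceq a'$. Near a boundary point, $z$ maps both sheets onto the same half-disk or corner, with arcs of the same kinds. Since $\partial w\ne0$ on both sheets, their functions $\beta$ are comparable. They are then also comparable with $1-|w_R|^2$. By (R1), the values of $w$ on a fiber of $\pi$ stay distinct at the boundary. So the Vandermonde matrices defining the identifications are holomorphic and invertible across the boundary.

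Therefore $\N_p=\HH_L^0$ and $\N_q=\HH_{L'}^0$ for the same list of blocks. Lemma \ref{glue} with $N=0$ and the closed graph theorem give a similarity.
\end{proof}

\section{Rational inner functions, smooth curves and distinguished varieties}

The numerator of a rational inner function in lowest terms has finitely many zeros on $\T^2$ (see \cite[Section 2]{LYZ}). Our first corollary therefore applies to $\mathcal K_\theta$ whenever that numerator is square-free.

\begin{corollary}
Let $p$ and $q$ be square-free, with finitely many zeros on $\T^2$. Then $S_z^p$ and $S_z^q$ are quasi-similar if and only if $\OO(\D^2)/(p)$ and $\OO(\D^2)/(q)$ are isomorphic as topological $\C[z]$-modules.
\end{corollary}

\begin{proof}
By Cartan's Theorem B, $\OO(\D^2)/(p)$ is the space of all sections with germs in $L$. So condition (3) gives an isomorphism, by Lemma \ref{glue} and the closed graph theorem.

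Conversely, \eqref{fibre} also holds with $\OO(\D^2)/(p)$ in place of $\N_p$. Step 1 of the proof of Theorem \ref{inter} then shows that an isomorphism and its inverse are kernels. They are admissible, because all multiplicities are one and there are no toral arcs. The proof that (2) implies (3) applies without change.
\end{proof}

For a primitive domain $R$ and a large $N$, let $\mathcal K_R$ be the closure of $\HH^{-N}$ in the norm $\|\cdot\|_N$, for the block $(R,1,0)$ with standard lattices.

\begin{corollary}\label{jordan}
Let $p$ be square-free, and suppose that $\{p=0\}$ is nonsingular in $\D^2$. Let $V_c\to R_c$ be the primitive coverings, of degrees $m_c$. Then $S_z^p$ is quasi-similar to
\[
\bigoplus_c\big(M_z|\mathcal K_{R_c}\big)^{(m_c)} .
\]
Among such polynomials, the domains $R_c$ with their total multiplicities form a complete invariant.
\end{corollary}

\begin{proof}
The lattice $L_\lambda$ consists of all holomorphic germs on $V$ over $\lambda$. It is thus a direct sum of free modules over the local rings of the $R_c$. By (I), matrices in $GL_{m_c}(\MM(R_c))$ take it to the standard lattice.

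By Lemma \ref{glue} we may assume that all lattices are standard. Since $D\N_p\subset\HH^{-N}\subset\N_p$ and $D\N_p$ is dense in $\N_p$, the space $\N_p$ is densely contained in $\bigoplus\mathcal K_{R_c}^{(m_c)}$. The kernel $D$ maps this sum injectively back to $\N_p$, with dense range.
\end{proof}

For instance, for $0<c<1/8$ the smooth curve $2z^2w-z+c=0$ is disconnected in $\D^2$. Its compressed shift is irreducible \cite[Section 3]{LYZ}, but by Corollary \ref{jordan} it is quasi-similar to a nontrivial direct sum.

Let $B_j$ denote multiplication by $z$ on the Bergman space of $\D$ with weight $(1-|z|^2)^{2j}$.

\begin{corollary}
Let $p=\prod_ip_i^{k_i}$, with distinct irreducible $p_i$, and suppose that $\partial V$ lies over $\T^2$. Let $n_i$ be the number of zeros of $p_i(\lambda,\cdot)$ in $\D$, for $\lambda\in\D$. Then $S_z^p$ is quasi-similar to
\[
\bigoplus_i\big(B_0\oplus B_1\oplus\dots\oplus B_{k_i-1}\big)^{(n_i)},
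\]
and it is similar to this operator if $p$ is regular.
\end{corollary}

\begin{proof}
Each $V_c$ covers the disk with toral boundary, so the primitive blocks are of the form $(\D,1,j)$. Admissible kernels are the meromorphic matrices which are block triangular with respect to $j$. Every lattice over the discrete valuation ring $\OO_\lambda$ has a triangular basis, so every lattice is equivalent to the standard one.

For standard lattices, $\HH^0$ is the stated sum of Bergman spaces. It lies between $\HH^{-N}$ and $\HH^N$, and a polynomial in $z$ with zeros on $\T$ plays the role of $D$. The proofs of quasi-similarity and similarity in Section 5 now apply.
\end{proof}

This covers the two families $z^m-w^n$ and $(z-w)^n$ studied in \cite{LYZ}. For $z-B(w)$, with $B$ a finite Blaschke product, and for $(z-w)^n$, compare the similarity theorems in \cite{JZ} and \cite{KM}. When there is an interior arc, a repeated factor behaves quite differently.

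\begin{corollary}
Suppose that $V$ is connected and has an interior arc. If the cardinalities of the generic fibers of $z|_V$ have greatest common divisor one, then the commutant of $S_z^p$ is commutative and contains no nontrivial idempotent. This holds, for example, for $p=(zw-t)^n$ with $0<t<1$.
\end{corollary}

\begin{proof}
The degree of the primitive covering divides each of these cardinalities, so $p$ has a single primitive block. Apply Theorem \ref{inter} and Lemma \ref{local}.
\end{proof}

The last two examples show that neither the lattices nor regularity can be omitted from the Main Theorem.

\begin{example}
For $\xi\in\T$ with $|\xi-1|>1$, let
\[
p_\xi=\big(w-4z+\tfrac12\big)\big(\xi w-4z-\tfrac12\big).
\]
The primitive domains are the disks $|z\mp\frac18|<\frac14$, independently of $\xi$. Neither disk contains the other, so all admissible kernels are diagonal. The two lines meet in $\D^2$ over
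\[
\lambda_\xi=\frac{\xi+1}{8(\xi-1)} .
\]
The lattice there is $\{(F,G):F(\lambda_\xi)=G(\lambda_\xi)\}$, which no diagonal kernel takes to the standard lattice. All other lattices are standard. So the operators $S_z^{p_\xi}$ have the same blocks, but no two of them are quasi-similar.
\end{example}

\begin{example}\label{notsim}
Let $p=w$ and $q=2w-1-z$. Each has a single block, the disk with free boundary. So $S_z^q$ is quasi-similar to the Hardy shift $S_z^p$. The polynomial $q$ fails (R2) at $(1,1)$.

By Theorem \ref{inter}, a similarity $\N_q\to H^2(\D)$ would be multiplication by a function $u$. Comparing the norms of point evaluations gives
\[
|u(z)|^2\asymp1-\tfrac14|1+z|^2\asymp(1-|z|^2)+|1-z|^2 .
\]
Then $u$ is bounded and $|u|\le C|1-z|$ almost everywhere on $\T$. Since $1-z$ is outer, $|u(r)|\le C(1-r)$ for $0<r<1$. This contradicts $|u(r)|^2\asymp1-r$, so the two operators are not similar.
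\end{example}

\begin{thebibliography}{99}
\bibitem{Ber} B. Berndtsson, \emph{A formula for interpolation and division in $\C^n$}, Math. Ann. 263 (1983).
\bibitem{BG} K. Bickel and P. Gorkin, \emph{Compressions of the shift on the bidisk and their numerical ranges}, J. Operator Theory 79 (2018).
\bibitem{BL} K. Bickel and C. Liaw, \emph{Properties of Beurling-type submodules via Agler decompositions}, J. Funct. Anal. 272 (2017).
\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.
\bibitem{Cow} C. C. Cowen, \emph{The commutant of an analytic Toeplitz operator}, Trans. Amer. Math. Soc. 239 (1978).
\bibitem{CD} M. J. Cowen and R. G. Douglas, \emph{Complex geometry and operator theory}, Acta Math. 141 (1978).
\bibitem{DGN} H. Dan, K. Guo and J. Ni, \emph{Invariant subspaces of weighted Bergman spaces in infinitely many variables}.
\bibitem{DMV} R. G. Douglas, G. Misra and C. Varughese, \emph{On quotient modules---the case of arbitrary multiplicity}, J. Funct. Anal. 174 (2000).
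\bibitem{DSZ} R. G. Douglas, S. Sun and D. Zheng, \emph{Multiplication operators on the Bergman space via analytic continuation}, Adv. Math. 226 (2011).
\bibitem{FR} S. H. Ferguson and R. Rochberg, \emph{Higher order Hilbert--Schmidt Hankel forms and tensors of analytic kernels}, Math. Scand. 96 (2005).
\bibitem{For} O. Forster, \emph{Lectures on Riemann Surfaces}, Springer, 1981.
\bibitem{IY} K. Izuchi and R. Yang, \emph{$N_\varphi$-type quotient modules on the torus}, New York J. Math. 14 (2008).
\bibitem{JJK} C. Jiang, K. Ji and D. K. Keshari, \emph{Geometric similarity invariants of Cowen--Douglas operators}, J. Noncommut. Geom. 17 (2023).
\bibitem{JZ} C. Jiang and D. Zheng, \emph{Similarity of analytic Toeplitz operators on the Bergman spaces}, J. Funct. Anal. 258 (2010).
\bibitem{KM} A. Kor\'anyi and G. Misra, \emph{A classification of homogeneous operators in the Cowen--Douglas class}, Adv. Math. 226 (2011).
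\bibitem{LYZ} Y. Lu, Y. Yang and C. Zu, \emph{A geometric approach to the compressed shift operator on the Hardy space over the bidisk}, arXiv:2601.09145.
\bibitem{Tho} J. E. Thomson, \emph{The commutant of a class of analytic Toeplitz operators II}, Indiana Univ. Math. J. 25 (1976).
\bibitem{Yak} D. V. Yakubovich, \emph{Riemann surface models of Toeplitz operators}, Oper. Theory Adv. Appl. 42, Birkh\"auser, 1989.
\bibitem{Yan} R. Yang, \emph{A brief survey of operator theory in $H^2(\D^2)$}, arXiv:1810.00133.
\end{thebibliography}

\end{document}
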